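\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\cir}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\hilh}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Higher order spectral shift: The inverse problem]{Higher order spectral shift for $\Sp^p$-perturbations: The inverse problem}
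\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and let $n$ be the least integer with $n\ge p$. We determine which functions are spectral shift functions of order $n$ for $\Sp^p$-perturbations of unitary operators. If $p$ is an even integer, they are exactly the integrable functions that agree almost everywhere with a lower semicontinuous function. If $p$ is an odd integer, all real integrable functions occur. For the remaining $p$ we obtain the real Besov space $B^{n-p}_{1,1}$ when $n$ is odd, and a one-sided version of this space when $n$ is even. The unperturbed operator may be any prescribed unitary with full spectrum. We prove the corresponding theorem for self-adjoint operators, which may be unbounded when $p$ is an integer. In particular, the Koplienko functions are precisely the nonnegative, integrable, lower semicontinuous functions. This settles the inverse problem studied by Gesztesy, Pushnitski and Simon. The main tool is a counterpart for unitary operators of the positivity theorems of Stahl and Hein\"avaara.
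\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

A spectral shift function records the effect of a perturbation in a single scalar function, and one of the first things to ask about it is which functions can occur. For trace class perturbations the answer is classical: Krein's function \cite{Kr53} is real and integrable, and it is subject to no other restriction (see \cite{BiYa93,GePuSi08}). For larger perturbations one has to subtract a Taylor polynomial before taking the trace. The resulting functions were constructed by Koplienko \cite{Ko84} and Neidhardt \cite{Ne88} in order two, and by Potapov, Skripka and Sukochev \cite{PoSkSu13,PoSkSu16} in higher orders. The purpose of this paper is to describe them.

Let $\hilh$ be a separable complex Hilbert space. We write $\Sp^p$ for the Schatten class on $\hilh$, $\|\cdot\|_p$ for its norm and $\Sp^p_{sa}$ for its self-adjoint part. Given $A\in\Sp^p_{sa}$, we consider two settings side by side:
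\begin{align*}
&X=U\ \text{unitary}, && X_t=e^{itA}U, && \X=\cir=\R/2\pi\Z;\\
&X=H\ \text{self-adjoint, possibly unbounded}, && X_t=H+tA, && \X=\R.
\end{align*}
The circle is parametrized by the angle. Thus $\sigma(X)\subset\X$ in both cases, $f(U)=\sum_k\hat f(k)U^k$, and derivatives on $\cir$ are taken with respect to the angle. The Taylor remainder of order $n$ is
\begin{equation*}
R_{n,f}(A,X)=f(X_1)-\sum_{m=0}^{n-1}\frac1{m!}\frac{d^m}{dt^m}\Big|_{t=0}f(X_t).
\end{equation*}
Chattopadhyay, Coine, Giri and Pradhan \cite{ChCoGiPr24}, following the self-adjoint results of \cite{LeSk20,Co22}, showed that in the unitary case these derivatives exist in $\Sp^p$, $1<p<\infty$, for every $f\in C^n(\cir)$. They also estimated the remainder in $\Sp^{p/n}$ for $1<n<p$. Our subject is the complementary range $n\ge p$, in which the remainder of a smooth function has a trace. A \emph{spectral shift function of order $n$} of the pair $(X,A)$ is a real function $\eta\in L^1(\X)$ such that
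\begin{equation}\label{TraceFormula}
\Tr R_{n,f}(A,X)=\int_{\X}f^{(n)}(x)\eta(x)\,dx,\qquad f\in C_c^\infty(\X).
\end{equation}
It is unique on $\R$, where its existence is the main theorem of \cite{PoSkSu13}. On $\cir$ it is unique up to an additive constant. Unitary trace formulas written with derivatives in the complex variable can be found in \cite{PoSkSu16,Sk17,ChCoGiPr24b}.

The known restrictions on $\eta$ in the self-adjoint case concern its sign. Koplienko's function, the case $n=2$, is nonnegative. For matrices, Hein\"avaara's extension \cite{He25} of Stahl's theorem \cite{St13} gives $\eta\ge0$ whenever $n$ is even or $A\ge0$, and Pradhan and Skripka \cite{PrSk25,PrSk26} established positivity in infinite dimensions. In the opposite direction, Gesztesy, Pushnitski and Simon \cite{GePuSi08} proved that every nonnegative Riemann integrable function with compact support is a Koplienko function. Their work leaves open whether every nonnegative integrable function is one. We are not aware of an earlier characterization for any $p>1$, in either setting.

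\smallskip

\noindent{\bf New results and method of proof:} Let $1<p<\infty$ and let $n=\lceil p\rceil$, the least order for which $\Sp^p\subset\Sp^n$. In Theorem \ref{MainUnitary} we show that the spectral shift functions of order $n$ of unitary pairs with $A\in\Sp^p_{sa}$ are exactly the real $\eta\in L^1(\cir)$ satisfying the following condition.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c}
 & $p=n$ & $n-1<p<n$\\ \hline
$n$ even & $\eta$ is lower semicontinuous & $\int_0^1\omega_-(\eta,\delta)\,\delta^{p-n-1}d\delta<\infty$\\
$n$ odd & no condition & $\eta\in B^{n-p}_{1,1}(\cir)$
\end{tabular}
\end{center}
Here functions that agree almost everywhere are identified, and
\begin{equation}\label{OneSided}
\omega_-(\eta,\delta)=\int_{\X}\Big(\eta(x)-\essinf_{|y-x|<\delta}\eta(y)\Big)dx
\end{equation}
is a one-sided variant of the averaged modulus of continuity of \cite{SePo88}. If $A\ge0$ is required, the first row applies for every $n$. All these functions are obtained from any one unitary $U$ with $\sigma(U)=\cir$, whatever its spectral type.

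Theorem \ref{MainSelfAdjoint} gives the same answer on $\R$, with the additional condition $\eta\ge0$ in the first row. There is one limitation: for noninteger $p$ we prove sufficiency on $\R$ only for compactly supported $\eta$. This still solves the problem for bounded self-adjoint operators.

For $p=2$ the question left by \cite{GePuSi08} therefore has a negative answer: the indicator function of a Cantor set of positive measure is not a Koplienko function. Order one behaves differently, since that same indicator is the Krein function of a positive rank one perturbation. We also obtain the Lagrange form of $\Tr R_{n,f}(A,U)$, and the best constant in its estimate at the exponent $p=n$ (Corollary \ref{Lagrange}).

For matrices, spectral shift functions are piecewise polynomial. The difficulty is that lower semicontinuity is lost under $L^1$-limits, so approximation by matrices is not enough. We deal with this by replacing the power $A^n$, which governs the $n$th derivative, with $\psi(A)$ for a general convex function $\psi$. To each such $\psi$ we attach a positive measure on $\cir$, and along the path $e^{itA}U$ these measures satisfy a transport equation. Cutting $x^n$ into convex pieces that vanish near $0$ then cuts $\eta$ into pieces of constant sign and controlled variation. This structure does survive limits, and the self-adjoint case follows from the unitary one by scaling.

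Positivity of the measures is a unitary counterpart of the theorems of Stahl and Hein\"avaara. Its proof shares with \cite{St13,Er15} the idea of separating the roots of a determinant into two groups, and the identity behind it is of the type found by Spitzer \cite{Sp56} for random walks. For the converse we exhaust the region under a graph by direct sums of elementary pairs, an idea used in \cite{GePuSi08}. Here this has to be done with a prescribed operator $X$ and with control of $\|A\|_p$. The inclusion in $B^{n-p}_{1,1}$ is related by duality to H\"older type estimates for operator functions, such as those in \cite{AlPe10,PoSu14}. None of these results is used in the proofs.

Two sections follow. Section \ref{Sec2} constructs the positive measures (Subsection \ref{Subsec1}) and the decomposition of $\eta$ (Subsection \ref{Subsec2}). Section \ref{Sec3} treats the inverse problem: the results are stated in Subsection \ref{Subsec3}, the lemmas they require are collected in Subsection \ref{Subsec4}, and the proofs are completed in Subsection \ref{Subsec5}.

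\section{Traces of Taylor remainders}\label{Sec2}

From now on $n\ge2$ is an integer, $x_+=\max(x,0)$ and $w(t)=(1-t)^{n-1}/(n-1)!$. Pointwise relations between integrable functions are meant almost everywhere. We write $\Var h$ for the total variation of the distributional derivative of $h$ on $\X$, and $\Var_Ih$ for its total variation on a set $I$. We shall use Helly's theorem in the following form: a sequence whose $L^1$-norms and variations are bounded on each compact set has a subsequence converging in $L^1_{\rm loc}$. The variation on an open set is lower semicontinuous under this convergence.

\subsection{Positive measures associated to unitary operators}\label{Subsec1}\hfill\\

We begin with a statement about matrices.

\begin{lma}\label{MatrixLemma}
Let $T=(T_{ij})$ be an $N\times N$ matrix with $\|T\|\le1$, and let $b_1,\ldots,b_N\in\R$. Put $c_0=\sum_i(b_i)_+$ and, for $k\ge1$,
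\[
c_k=\frac1k\sum_{i_1,\ldots,i_k}(b_{i_1}+\cdots+b_{i_k})_+\,T_{i_1i_2}T_{i_2i_3}\cdots T_{i_ki_1},\qquad c_{-k}=\overline{c_k}.
\]
Then the sequence $(c_k)_{k\in\Z}$ is positive definite.
\end{lma}

\begin{proof}
Each $c_k$ is continuous and positively homogeneous in $(b_i)$, so we may assume that all $b_i$ are integers. Let $D(\zeta)=\operatorname{diag}(\zeta^{b_1},\ldots,\zeta^{b_N})$ and fix $|z|<1$. The series
\[
L(\zeta)=\sum_{k\ge1}\frac{z^k}{k}\Tr\big[(D(\zeta)T)^k\big]
\]
converges uniformly on an annulus around $|\zeta|=1$, and there
\[
e^{-L(\zeta)}=d(\zeta):=\det(I-zD(\zeta)T).
\]
Expansion in principal minors shows that $d$ is a Laurent polynomial containing no power of $\zeta$ higher than $c_0$. Since $d=e^{-L}$, it has no zeros on the unit circle and has winding number zero. Hence
\[
d(\zeta)=c\prod_{j=1}^{r}(1-p_j\zeta)\prod_{j=1}^{r'}(1-q_j\zeta^{-1}),\qquad c\ne0,\quad 0<|p_j|,|q_j|<1.
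\]
The highest power of $\zeta$ in this product is $r$, so $r\le c_0$.

Write $L(\zeta)=\sum_{l\in\Z}L_l\zeta^l$. The factorization gives $lL_l=\sum_jp_j^l$ for $l\ge1$. On the other hand, the functional $L\mapsto\sum_{l\ge1}lL_l$ is continuous for uniform convergence on the annulus, and it sends $\zeta^m$ to $m_+$. Applying it term by term to the series defining $L$, we find
\[
\sum_{k\ge1}c_kz^k=\sum_{l\ge1}lL_l=\sum_{j=1}^r\frac{p_j}{1-p_j}.
\]
Consequently
\[
c_0+2\sum_{k\ge1}c_kz^k=(c_0-r)+\sum_{j=1}^r\frac{1+p_j}{1-p_j}
\]
has nonnegative real part for every $|z|<1$. By the Herglotz theorem, $(c_k)$ is positive definite.
\end{proof}

For the rest of this subsection, $U$ is a unitary operator on $\hilh$, $A$ is self-adjoint of finite rank, and $U_t=e^{itA}U$. Let $P_\alpha$, $\alpha\in\sigma(A)$, be the spectral projections of $A$. For $\psi:\R\to\R$ with $\psi(0)=0$, define $c_0(\psi,t)=\Tr\psi(A)$ and, for $k\ge1$,
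\begin{equation}\label{Coefficients}
c_k(\psi,t)=\sum_{\substack{\alpha\in\sigma(A)^k\\ \alpha\ne(0,\ldots,0)}}\psi\Big(\frac{\alpha_1+\cdots+\alpha_k}{k}\Big)\Tr\big(P_{\alpha_1}U_t\cdots P_{\alpha_k}U_t\big).
\end{equation}
Put $c_{-k}(\psi,t)=\overline{c_k(\psi,t)}$. Every product in \eqref{Coefficients} has a factor of finite rank. Since $P_\alpha U_t=e^{it\alpha}P_\alpha U$, we have, for all $k\in\Z$,
\begin{equation}\label{Transport}
\frac{d}{dt}c_k(\psi,t)=ik\,c_k(x\psi,t),\qquad
\Tr\frac{d^n}{dt^n}U_t^k=(ik)^nc_k(x^n,t).
\end{equation}
Let $\cC$ be the cone of convex functions $\psi:\R\to[0,\infty)$ with $\psi(0)=0$.

\begin{ppsn}\label{Positivity}
For $\psi\in\cC$ and $t\in\R$ there is a positive measure $\rho_{\psi,t}$ on $\cir$, of mass $\Tr\psi(A)$, such that $\int e^{ikx}d\rho_{\psi,t}(x)=c_k(\psi,t)$ for all $k\in\Z$.
\end{ppsn}

\begin{proof}
We have to show that $(c_k(\psi,t))_k$ is positive definite. Every $\psi\in\cC$ is a superposition, with positive weights, of the functions $(x-y)_+$ and $(-x-y)_+$ with $y\ge0$.

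Let $Q_m\uparrow I$ be finite rank projections whose ranges contain the range of $A$. They commute with every $P_\alpha$. For $\psi=(\pm x-y)_+$, apply Lemma \ref{MatrixLemma} on $Q_m\hilh$, in an eigenbasis of $A$, to the contraction $T=Q_mU_tQ_m$ and the eigenvalues of $\pm A-y$. As $\psi(0)=0$, the resulting positive definite sequence is \eqref{Coefficients} with $T$ in place of $U_t$, and its zeroth term is $\Tr\psi(A)$. Each trace converges as $m\to\infty$, because it contains a fixed factor of finite rank.
\end{proof}

We extend $\rho_{\psi,t}$ by linearity to $\psi\in\cC-\cC$. It is weak$^*$ continuous in $t$. For $\psi\in\cC$ put
\[
g_\psi=\int_0^1w(t)\rho_{\psi,t}\,dt.
\]
This is a positive measure of mass $\Tr\psi(A)/n!$. The averaging in $t$ has a smoothing effect.

\begin{lma}\label{Smoothing}
\begin{enumerate}[{\normalfont(i)}]
\item If $\psi\in\cC$ vanishes on $[-\beta,\beta]$, where $\beta>0$, then $g_\psi$ is a function of bounded variation and
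\[
\Var g_\psi\le\frac{4n}{\beta}\cdot\frac{\Tr\psi(A)}{n!}.
\]
\item If $\psi=x_+^n$, then $g_\psi$ is a function with $\Var g_\psi\le2\Tr(A_+^{n-1})/(n-1)!$.
\end{enumerate}
\end{lma}

\begin{proof}
Suppose that $\psi=x\chi$ with $\chi\in\cC-\cC$. For a trigonometric polynomial $h$, the first identity in \eqref{Transport} and an integration by parts give
\[
\int h'\,dg_\psi=\int_0^1w(t)\frac{d}{dt}\Big(\int h\,d\rho_{\chi,t}\Big)dt
=-w(0)\int h\,d\rho_{\chi,0}-\int_0^1w'(t)\int h\,d\rho_{\chi,t}\,dt.
\]
Thus the derivative of $g_\psi$ is a finite measure. So $g_\psi$ is a function, and
\begin{equation}\label{VarBound}
\Var g_\psi\le\frac{2}{(n-1)!}\sup_t\|\rho_{\chi,t}\|.
\end{equation}
The choice $\chi=x_+^{n-1}\in\cC$ proves (ii).

For (i), observe that for $y\ge\beta$,
\[
\frac{(x-y)_+}{x}=\frac{(x-y)_+}{y}-\frac{(x-y)_+^2}{xy},
\]
all terms being understood as $0$ for $x\le y$. Both fractions on the right belong to $\cC$ and are at most $(x-y)_+/\beta$. By reflection and superposition, $\psi/x=\chi_1-\chi_2$ with $\chi_1,\chi_2\in\cC$ and $\chi_1,\chi_2\le\psi/\beta$. Proposition \ref{Positivity} gives $\|\rho_{\psi/x,t}\|\le2\Tr\psi(A)/\beta$, and (i) follows from \eqref{VarBound}.
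\end{proof}

\subsection{Decomposition of the spectral shift function}\label{Subsec2}\hfill\\

We first record some standard facts. Let $A\in\Sp^n_{sa}$. Put $u_k(t)=(e^{itA}U)^k$, $k\in\Z$, in the unitary case, and $u_k(t)=e^{ik(H+tA)}$, $k\in\R$, in the self-adjoint case. By the Leibniz rule, respectively by Duhamel's formula, $u_k^{(n)}(t)$ equals $(ik)^n$ times an average of products $W_0AW_1\cdots AW_n$. Each $W_i$ is a unitary of the form $u_{k'}(t)$ with $|k'|\le|k|$. H\"older's inequality yields
\begin{equation}\label{Holder}
\|u_k^{(n)}(t)\|_1\le|k|^n\|A\|_n^n.
\end{equation}
Write $f\in C_c^\infty(\X)$ as $f(x)=\int\hat f(k)e^{ikx}dk$, where $dk$ is counting measure on $\Z$ if $\X=\cir$. Then $R_{n,f}(A,X)\in\Sp^1$, and
\begin{equation}\label{FourierRemainder}
\Tr R_{n,f}(A,X)=\int_0^1w(t)\int\hat f(k)\Tr u_k^{(n)}(t)\,dk\,dt.
\end{equation}
Changing the factors of the products one at a time, we also get
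\begin{equation}\label{Continuity}
|\Tr R_{n,f}(A,X)-\Tr R_{n,f}(A',X')|\le C\big(\|A-A'\|_n+\|X-X'\|\big),
\end{equation}
where $C$ depends only on $f$, $n$ and a bound for $\|A\|_n$ and $\|A'\|_n$.

Let $E_0=[1,\infty)$ and $E_j=[2^{-j},2^{1-j})$ for $j\ge1$, and define
\begin{equation}\label{Pieces}
\psi_j(x)=n(n-1)\int_{E_j}(x-y)_+\,y^{n-2}\,dy,\qquad m_j^\pm=\frac{\Tr\psi_j(\pm A)}{n!}.
\end{equation}
Then $\psi_j\in\cC$ vanishes on $(-\infty,2^{-j}]$ and $\sum_{j\ge0}\psi_j=x_+^n$. In particular, $\sum_j(m_j^++m_j^-)=\|A\|_n^n/n!$.

\begin{thm}\label{Structure}
Let $X$ be unitary or self-adjoint and let $A\in\Sp^n_{sa}$. There are functions $g_j^\pm\ge0$ on $\X$ with
\begin{equation}\label{StructureBounds}
\|g_j^\pm\|_1\le m_j^\pm,\qquad \Var g_j^\pm\le4n\,2^j\,m_j^\pm\qquad(j\ge0),
\end{equation}
such that
\begin{equation}\label{StructureSum}
\eta=\sum_{j\ge0}g_j^++(-1)^n\sum_{j\ge0}g_j^-
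\end{equation}
is a spectral shift function of order $n$ of $(X,A)$. In the unitary case $\int_\cir\eta=\Tr(A^n)/n!$. If $A\ge0$ has finite rank, then
\begin{equation}\label{SharpVar}
\Var\eta\le 2\Tr(A^{n-1})/(n-1)!.
\end{equation}
\end{thm}

We call this $\eta$ the \emph{normalized} spectral shift function.

\begin{proof}
\emph{Step 1: $X=U$ and $A$ has finite rank.} Take $g_j^\pm=g_\psi$ with $\psi(x)=\psi_j(\pm x)$. Lemma \ref{Smoothing}(i) gives \eqref{StructureBounds}, with $\|g_j^\pm\|_1=m_j^\pm$. Since $x^n=x_+^n+(-1)^n(-x)_+^n$, the function \eqref{StructureSum} satisfies
\[
\int_\cir e^{ikx}\eta(x)\,dx=\int_0^1w(t)c_k(x^n,t)\,dt,\qquad k\in\Z.
\]
Now \eqref{Transport} and \eqref{FourierRemainder} give \eqref{TraceFormula}. The case $k=0$ gives the integral of $\eta$, and Lemma \ref{Smoothing}(ii) gives \eqref{SharpVar}.

\smallskip
\emph{Step 2: $X=H$ and $A$ has finite rank.} For $f\in C_c^\infty(\R)$ and $\eps>0$, let $f_\eps(x)=\sum_{m\in\Z}f((x+2\pi m)/\eps)$. This is a smooth function on $\cir$ with Fourier coefficients $\eps\hat f(\eps k)$. We claim that
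\begin{equation}\label{Scaling}
\lim_{\eps\to0}\Tr R_{n,f_\eps}(\eps A,e^{i\eps H})=\Tr R_{n,f}(A,H).
\end{equation}
Put
\[
F_{\eps,k}(t)=\Tr\big(A(e^{i\eps tA}e^{i\eps H})^k\big),\qquad F_\xi(t)=\Tr\big(Ae^{i\xi(H+tA)}\big).
\]
By cyclicity of the trace, the quantities $\Tr u^{(n)}(t)$ in \eqref{FourierRemainder} for the two pairs are $i\eps kF_{\eps,k}^{(n-1)}(t)$ and $i\xi F_\xi^{(n-1)}(t)$. Let $\eps\to0$ and $\eps k\to\xi\ne0$. The Trotter product formula, which holds locally uniformly in time, gives $F_{\eps,k}(t)\to F_\xi(t)$ for real $t$. The functions $F_{\eps,k}$ are entire and bounded by $\|A\|_1e^{|\eps kt|\|A\|}$, so by Vitali's theorem their derivatives converge as well. The sum over $k$ in \eqref{FourierRemainder} is a Riemann sum whose terms, by \eqref{Holder}, are bounded by $\eps|\hat f(\eps k)||\eps k|^n\|A\|_n^n$. Dominated convergence proves \eqref{Scaling}.

Carry out Step 1 for the pair $(e^{i\eps H},\eps A)$, using $\eps^n\psi_j(x/\eps)$ in place of $\psi_j$. These functions again sum to $x_+^n$, and they vanish for $x\le\eps2^{-j}$. Replace each resulting function $g$ by $\eps^{1-n}g(\eps x)$. We obtain $2\pi/\eps$-periodic functions $g_{j,\eps}^\pm\ge0$ on $\R$ that satisfy \eqref{StructureBounds} over one period. Their combination $\eta_\eps$, formed as in \eqref{StructureSum}, satisfies
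\[
\Tr R_{n,f_\eps}(\eps A,e^{i\eps H})=\int_\R f^{(n)}\eta_\eps\,dx.
\]
If $A\ge0$, it also satisfies \eqref{SharpVar} over one period.

By Helly's theorem and a diagonal argument, along some sequence $\eps\to0$ every $g_{j,\eps}^\pm$ converges in $L^1_{\rm loc}(\R)$ to a function $g_j^\pm\ge0$ satisfying \eqref{StructureBounds}. Since $\sum_jm_j^\pm<\infty$, the functions $\eta_\eps$ converge in $L^1_{\rm loc}(\R)$ to \eqref{StructureSum}. The bound \eqref{SharpVar} passes to the limit, and \eqref{Scaling} gives \eqref{TraceFormula}.

\smallskip
\emph{Step 3: general $A$.} Let $A_m$ be obtained from $A$ by discarding the eigenvalues of modulus at most $1/m$. Then $A_m\to A$ in $\Sp^n$ and $\Tr\psi_j(\pm A_m)\le\Tr\psi_j(\pm A)$. Apply the preceding steps to $A_m$, and use Helly's theorem exactly as in Step 2. Formula \eqref{TraceFormula} passes to the limit by \eqref{Continuity}. On $\cir$ the convergence is in $L^1$, so $\int_\cir\eta=\Tr(A^n)/n!$.
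\end{proof}

\section{The inverse problem in $\Sp^p$, $1<p<\infty$}\label{Sec3}

\subsection{The main results}\label{Subsec3}\hfill\\

Throughout this section,
\[
1<p<\infty,\qquad n=\lceil p\rceil,\qquad s=n-p\in[0,1).
\]
Besides the modulus \eqref{OneSided} we use the usual one, $\omega(g,\delta)=\sup_{|y|\le\delta}\|g(\cdot+y)-g\|_1$.

\begin{dfn}
Let $\cB^0(\X)$ be the space of real integrable functions on $\X$. Let $\cL^0(\X)$ be the cone of integrable functions that agree almost everywhere with a lower semicontinuous function $\X\to[0,\infty]$. For $0<s<1$, let
\begin{align*}
\cB^s(\X)&=\Big\{g\in\cB^0(\X):\ \int_0^1\omega(g,\delta)\,\frac{d\delta}{\delta^{1+s}}<\infty\Big\},\\
\cL^s(\X)&=\Big\{g\in\cB^0(\X):\ g\ge0,\ \int_0^1\omega_-(g,\delta)\,\frac{d\delta}{\delta^{1+s}}<\infty\Big\}.
\end{align*}
\end{dfn}

For $s>0$, $\cB^s$ is the real Besov space $B^s_{1,1}$. Denote by $\Sigma_p(X)$ the set of all spectral shift functions of order $n$ of the pairs $(X,A)$ with $A\in\Sp^p_{sa}$. Denote by $\Sigma_p^+(X)$ the subset obtained from $A\ge0$.

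\begin{thm}\label{MainUnitary}
For every unitary operator $U$,
\[
\Sigma_p^+(U)\subset\cL^s(\cir)+\R,\qquad
\Sigma_p(U)\subset\begin{cases}\cL^s(\cir)+\R,& n\text{ even},\\ \cB^s(\cir),& n\text{ odd}.\end{cases}
\]
If $\sigma(U)=\cir$, all these inclusions are equalities.
\end{thm}

The self-adjoint version reads as follows.

\begin{thm}\label{MainSelfAdjoint}
For every self-adjoint operator $H$,
\[
\Sigma_p^+(H)\subset\cL^s(\R),\qquad
\Sigma_p(H)\subset\begin{cases}\cL^s(\R),& n\text{ even},\\ \cB^s(\R),& n\text{ odd}.\end{cases}
\]
Conversely, let $J\subset\sigma(H)$ be a closed interval, assumed bounded if $p\notin\N$. In each inclusion, every function in the right-hand side that vanishes outside $J$ belongs to the left-hand side. In particular, the inclusions are equalities when $p\in\N$ and $\sigma(H)=\R$.
\end{thm}

If $H$ is bounded, its spectral shift functions have compact support. Hence, for every $p$, the functions arising from bounded operators are exactly the compactly supported members of the classes above. The case $p=2$ deserves a separate statement.

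\begin{crl}\label{Koplienko}
A function on $\R$ is the Koplienko function of a pair of self-adjoint operators with Hilbert--Schmidt difference if and only if it is integrable and agrees almost everywhere with a nonnegative lower semicontinuous function.
\end{crl}

The last result complements the $\Sp^{p/n}$-estimate of \cite{ChCoGiPr24} at $p=n$.

\begin{crl}\label{Lagrange}
Let $U$ be unitary, $A\in\Sp^n_{sa}$ and $f\in C^\infty(\cir)$. Then
\[
|\Tr R_{n,f}(A,U)|\le\frac1{n!}\|f^{(n)}\|_\infty\|A\|_n^n,
\]
and the constant is optimal. If $f$ is real, and $n$ is even or $A\ge0$, then $\Tr R_{n,f}(A,U)=f^{(n)}(x)\Tr(A^n)/n!$ for some $x\in\cir$.
\end{crl}

\begin{rmrk}\normalfont
(i) If $K$ is a compact nowhere dense set of positive measure, then $\mathbf 1_K$ is not a spectral shift function of any even order, on $\R$ or on $\cir$. On $\cir$, the function $-\log|1-e^{ix}|$ occurs in every even order and its negative in none.

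(ii) The condition $\sigma(U)=\cir$ is necessary for equality in Theorem \ref{MainUnitary}. If $f$ is supported in a gap of $\sigma(U)$, then $R_{n,f}(A,U)=f(e^{iA}U)$. The spectrum of $e^{iA}U$ in the gap is discrete, so $\eta$ is piecewise polynomial there.
\end{rmrk}

\subsection{Auxiliary lemmas}\label{Subsec4}\hfill\\

In this subsection $J$ is the whole circle if $\X=\cir$, and a compact interval of length $|J|>0$ if $\X=\R$. For $j\ge0$ put
\[
N_j(h)=2^{js}\big(\|h\|_1+2^{-j}\Var h\big).
\]
The first lemma connects the classes $\cL^s$ and $\cB^s$ with Theorem \ref{Structure}.

\begin{lma}\label{Classes}
\begin{enumerate}[{\normalfont(i)}]
\item If $g_j\ge0$ and $\sum_jN_j(g_j)<\infty$, then $\sum_jg_j\in\cL^s\cap\cB^s$.
\item Every $g\in\cL^s$ that vanishes outside $J$ is a sum as in {\normalfont(i)}.
\item Every $g\in\cB^s$ that vanishes outside $J$ is the difference of two elements of $\cL^s$ that vanish outside $J$. For $s=0$ this also holds for unbounded intervals $J$.
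\end{enumerate}
\end{lma}

\begin{proof}
(i) A nonnegative function of bounded variation has a nonnegative lower semicontinuous representative, and a sum of such functions is lower semicontinuous. This settles the case $s=0$.

Let $s>0$. Both $\omega(\cdot,\delta)$ and $\omega_-(\cdot,\delta)$ are countably subadditive on nonnegative functions, and on $g_j$ both are at most $2\min(\|g_j\|_1,\delta\Var g_j)$. Splitting the integral at $\delta=2^{-j}$, we get
\[
\int_0^1\min(\|g_j\|_1,\delta\Var g_j)\frac{d\delta}{\delta^{1+s}}\le\frac{N_j(g_j)}{s(1-s)},
\]
and (i) follows.

(ii) Divide $J$ into $2^j$ equal cells. If $h$ is constant on each cell and vanishes outside $J$, then $\Var h\le2^{j+1}\|h\|_1/|J|$. Therefore
\begin{equation}\label{StepBound}
N_j(h)\le(1+2/|J|)\,2^{js}\|h\|_1.
\end{equation}
Let $G_j$ be the step function equal on each cell to the essential infimum of $g$ over that cell, and let $G_{-1}=0$. Then $0\le G_{j-1}\le G_j\le g$. If $s=0$, lower semicontinuity gives $G_j\uparrow g$. If $s>0$, then $\|g-G_j\|_1\le\omega_-(g,2^{-j}|J|)$, so $\sum_j2^{js}\|g-G_j\|_1<\infty$. In both cases \eqref{StepBound} shows that the functions $g_j=G_j-G_{j-1}$ are as required.

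(iii) If $s>0$, let $G_j$ instead be the average of $g$ on each cell. Then $\|g-G_j\|_1\le2\omega(g,2^{-j}|J|)$. By \eqref{StepBound} and (i), the two sums $\sum_j(G_j-G_{j-1})_+$ and $\sum_j(G_{j-1}-G_j)_+$ belong to $\cL^s$, and their difference is $g$. If $s=0$, write $g$ as a series of step functions supported in $J$ that converges absolutely in $L^1$, and sum the positive and negative parts separately.
\end{proof}

Spectral shift functions add under direct sums. The next lemma makes this usable when $X$ is prescribed.

\begin{lma}\label{Splitting}
If $J\subset\sigma(X)$, then $X=\bigoplus_{m\ge0}X^{(m)}$ with $J\subset\sigma(X^{(m)})$ for every $m$. This also holds for unbounded intervals $J$.
\end{lma}

\begin{proof}
Let $\mu$ be a finite scalar spectral measure of $X$. Every open interval $I\subset J$ has $\mu(I)>0$, and it contains a compact nowhere dense set of positive measure. Indeed, take an atom if there is one in $I$; otherwise remove a countable dense set from $I$ and use inner regularity.

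Enumerate the pairs $(m,I)$, where $m\ge0$ and $I$ runs through a countable base of open intervals in $J$. Choose successively pairwise disjoint compact nowhere dense sets $K_{m,I}\subset I$ with $\mu(K_{m,I})>0$. This is possible because the finitely many sets already chosen miss a subinterval of $I$. For $m\ge1$, let $X^{(m)}$ be the part of $X$ in the spectral subspace of $\bigcup_IK_{m,I}$. Let $X^{(0)}$ be the remaining part.
\end{proof}

For $0<b\le1$ put
\[
\kappa_b(x)=\frac{(b-x)^{n-1}}{(n-1)!}\mathbf 1_{(0,b)}(x),\qquad
\|\kappa_b\|_1=\frac{b^n}{n!},\qquad v_b:=\Var\kappa_b=\frac{2b^{n-1}}{(n-1)!}.
\]
By Taylor's formula, $\kappa_b(\cdot-a)$ is the normalized spectral shift function of the one-dimensional pair that moves the point $a$ to $a+b$. Approximate eigenvectors produce nearly the same function.

\begin{lma}\label{Bump}
Let $a\in\sigma(X)$ and $0<b\le1$. For $\eps>0$, let $P_\eps$ be a rank one projection whose range lies in the spectral subspace of $X$ for $(a-\eps,a+\eps)$. Let $\eta_\eps$ be the normalized spectral shift function of $(X,bP_\eps)$. Then:
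\begin{enumerate}[{\normalfont(i)}]
\item $\eta_\eps\ge0$ and $\Var\eta_\eps\le v_b$. If $\X=\R$, then $\eta_\eps$ vanishes outside $[a-\eps,a+b+\eps]$.
\item As $\eps\to0$, $\eta_\eps\to\kappa_b(\cdot-a)$ in $L^1$, and in $L^\infty$ outside every neighborhood of $a$. Moreover, $\|\eta_\eps-\kappa_b(\cdot-a)\|_\infty\le v_b$ for small $\eps$.
\end{enumerate}
\end{lma}

\begin{proof}
The first two assertions of (i) are contained in Theorem \ref{Structure}. Restricting to the spectral subspace in question does not change the trace of the remainder. If $\X=\R$, the restricted operators $X_t$, $0\le t\le1$, have spectrum in $[a-\eps,a+b+\eps]$. By \eqref{TraceFormula}, $\eta_\eps$ is a polynomial on each complementary half-line. Being integrable, it vanishes there.

Write $\kappa=\kappa_b(\cdot-a)$. The restricted operator $X$ is within $\eps$ of a scalar, so \eqref{Continuity} gives $\int f^{(n)}\eta_\eps\to\int f^{(n)}\kappa$ for all $f\in C_c^\infty(\X)$. On $\cir$ we also have $\int\eta_\eps=\int\kappa$. By Helly's theorem and uniqueness of the spectral shift function, $\eta_\eps\to\kappa$ in $L^1$.

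For a compact interval $I$, lower semicontinuity of the variation on $\X\setminus I$ gives
\[
\limsup_{\eps\to0}\Var_I\eta_\eps\le v_b-\Var_{\X\setminus I}\kappa=\Var_I\kappa.
\]
Since $\|h\|_{L^\infty(I)}\le|I|^{-1}\|h\|_1+\Var_Ih$, it follows that
\[
\limsup_{\eps\to0}\|\eta_\eps-\kappa\|_{L^\infty(I)}\le2\Var_I\kappa.
\]
The function $\kappa$ is continuous except at $a$. So a compact set not containing $a$ is covered by finitely many intervals $I$ with $\Var_I\kappa$ as small as we wish. This proves the uniform convergence. Finally, $0\le\kappa\le v_b/2$ and $0\le\eta_\eps\le\essinf\eta_\eps+v_b/2$, where $\essinf\eta_\eps\to0$. This gives the last assertion.
\end{proof}

The following lemma is the basic step of the construction. It fills a given function with bumps of one size $b$, and divides what is left into two parts. The first part has controlled variation and the second has small height.

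\begin{lma}\label{OneStep}
Let $J\subset\sigma(X)$ and $0<b\le1$. Let $h\ge0$ have bounded variation and vanish outside $J$. If $\X=\cir$, assume also that $2\pi/b\in\N$ and $h\ge5v_b$. Then there is a finite rank projection $P$ such that the normalized spectral shift function $S\ge0$ of $(X,bP)$ satisfies $h=S+q+r$ with $q,r\ge0$ and
\begin{gather}
b^n\rank P\le2\,n!\,\|S\|_1,\label{Rank}\\
\|q\|_1\le5b\Var h,\qquad\Var q\le7\Var h,\label{FirstRest}\\
r\le10v_b,\qquad\Var r\le8\Var h+4n\|h\|_1/b.\label{SecondRest}
\end{gather}
\end{lma}

\begin{proof}
Put $\tilde h=(h-5v_b)_+$. Partition $\X$ into consecutive intervals $I_i$ of length $b$, and let $5I_i$ be the concentric open interval of length $5b$. Let $\phi$ be the step function equal on $I_i$ to $\phi_i=\essinf_{5I_i}\tilde h$. Set
\[
\Phi=\phi*\kappa_b/\|\kappa_b\|_1,\qquad q=\tilde h-\Phi.
\]
On $I_i$, the value of $\Phi$ is a convex combination of $\phi_{i-1}$ and $\phi_i$, so $q\ge0$. Bounding oscillations by variations, we obtain
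\[
\|q\|_1=\int(\tilde h-\phi)\le5b\Var h,\qquad \Var\Phi\le\Var\phi\le6\Var h.
\]
This proves \eqref{FirstRest}.

Let $\nu_i$ be the integer part of $b\phi_i/\|\kappa_b\|_1$. Whenever $\nu_i\ge1$, divide $I_i$ into $\nu_i$ equal parts, and let $Z$ be the set of the midpoints of all these parts. It is a finite subset of $J$. The error of a Riemann sum is bounded by the variation, so
\[
\Big|\sum_{a\in Z\cap I_i}\kappa_b(x-a)-\frac{\nu_i}{b}\int_{I_i}\kappa_b(x-y)\,dy\Big|\le v_b.
\]
Replacing $\nu_i/b$ by $\phi_i/\|\kappa_b\|_1$ adds at most $\|\kappa_b\|_1/b\le v_b/2$ to the error. For each $x$ at most two indices $i$ contribute. Hence
\begin{equation}\label{Riemann}
\Big|\sum_{a\in Z}\kappa_b(\cdot-a)-\Phi\Big|\le3v_b.
\end{equation}

Assign to the points $a\in Z$ distinct summands from Lemma \ref{Splitting}. In each summand apply Lemma \ref{Bump}, with a common $\eps<b$. Let $P$ be the sum of the rank one projections, and let $S$ be the sum of their spectral shift functions. Fix pairwise disjoint neighborhoods of the points of $Z$. By Lemma \ref{Bump}(ii), if $\eps$ is small enough, then each summand of $S$ has integral at least $b^n/(2\,n!)$, and $|S-\sum_a\kappa_b(\cdot-a)|\le2v_b$. Thus \eqref{Rank} holds, and \eqref{Riemann} gives $|S-\Phi|\le5v_b$.

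Define $r=h-S-q=\min(h,5v_b)+\Phi-S$. Where $h\ge5v_b$, we have $0\le r\le10v_b$. The case $h(x)<5v_b$ arises only on $\R$. For almost every such $x$ we have $\phi_i=0$ whenever $x\in5I_i$. The summand of $S$ attached to a point of $I_i$ vanishes outside $5I_i$, so $S(x)=\Phi(x)=0$ and $r(x)=h(x)\in[0,5v_b)$.

In particular $S\le h$. By \eqref{Rank}, $\Var S\le v_b\rank P\le4n\|h\|_1/b$, which completes the proof of \eqref{SecondRest}.
\end{proof}

\subsection{Proofs of the theorems}\label{Subsec5}\hfill\\

The two theorems are proved together.

\begin{proof}[Proof of Theorems $\ref{MainUnitary}$ and $\ref{MainSelfAdjoint}$]
\emph{Step 1: the inclusions.} For $y\in E_j$ we have $2^{js}\le1+(2/y)^s$. Since $n-2-s=p-2>-1$, it follows from \eqref{Pieces} that
\[
\sum_{j\ge0}2^{js}\psi_j(x)\le x_+^n+\frac{2^sn(n-1)}{p(p-1)}\,x_+^p.
\]
If $A\in\Sp^p_{sa}$, then $\sum_j2^{js}m_j^\pm<\infty$, and \eqref{StructureBounds} gives $\sum_jN_j(g_j^\pm)<\infty$. By Lemma \ref{Classes}(i), both sums in \eqref{StructureSum} belong to $\cL^s\cap\cB^s$. The second one vanishes when $A\ge0$. All the inclusions follow.

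\smallskip
\emph{Step 2: construction of positive perturbations.} Let $J\subset\sigma(X)$ be the circle or a compact interval, and let $g\in\cL^s$ vanish outside $J$. We show that $g\in\Sigma_p^+(X)$.

Write $g=\sum_jg_j$ as in Lemma \ref{Classes}(ii), and $X=\bigoplus_jX^{(j)}$ as in Lemma \ref{Splitting}. Let $l,l'$ be positive integers, to be fixed below, with $2^l\ge|J|$. Put $b_j=2^{-j-l}|J|$. Let $\gamma_j$ be the constant $5v_{b_j}$ if $\X=\cir$, and $0$ if $\X=\R$. Define recursively, for $j\ge0$,
\begin{equation}\label{Recursion}
h_j:=g_j+\gamma_j+q_{j-l}+r_{j-l'},\qquad h_j=S_j+q_j+r_j.
\end{equation}
Terms with a negative index are zero. The second equality is the decomposition given by Lemma \ref{OneStep} for $X^{(j)}$, $b_j$ and $h_j$, and $P_j$ denotes the corresponding projection.

In the following estimates $C$ depends only on $n$ and $|J|$. By \eqref{FirstRest},
\[
N_{j+l}(q_j)\le C\,2^{-(j+l)(1-s)}\Var h_j\le C\,2^{-l(1-s)}N_j(h_j).
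\]
The function $r_j$ vanishes outside $J$, and $n-1-s=p-1$. So \eqref{SecondRest} gives
\begin{align*}
N_{j+l'}(r_j)&\le C\,2^{(j+l')s}b_j^{n-1}+C\,2^{-(j+l')(1-s)}\big(\Var h_j+2^{j+l}\|h_j\|_1\big)\\
&\le C\,2^{l's}\,2^{-j(p-1)}+C\,2^{\,l-l'(1-s)}N_j(h_j).
\end{align*}
Also $N_j(\gamma_j)\le C2^{-j(p-1)}$. As $s<1$, we can choose first $l$ and then $l'$ so large that both coefficients of $N_j(h_j)$ above are at most $1/4$. For every $m$, \eqref{Recursion} now yields
\[
\sum_{j\le m}N_j(h_j)\le\sum_{j\ge0}N_j(g_j)+C(1+2^{l's})\sum_{j\ge0}2^{-j(p-1)}+\frac12\sum_{j\le m}N_j(h_j).
\]
Since $p>1$, we conclude that $\sum_jN_j(h_j)<\infty$.

In particular, the series $\sum h_j$, $\sum q_j$, $\sum r_j$ and $\sum S_j$ converge in $L^1$. Summing the two equalities in \eqref{Recursion} and cancelling, we obtain
\[
\sum_jS_j=g+\sum_j\gamma_j.
\]
Let $A=\bigoplus_jb_jP_j\ge0$. By \eqref{Rank},
\[
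\|A\|_p^p=\sum_jb_j^{-s}\,b_j^n\rank P_j\le2\,n!\,(2^l/|J|)^s\sum_jN_j(h_j)<\infty.
\]
The remainder $R_{n,f}(A,X)$ is the direct sum of the remainders of the pairs $(X^{(j)},b_jP_j)$. Hence $\sum_jS_j$ is a spectral shift function of $(X,A)$. The constant $\sum_j\gamma_j$ is zero on $\R$ and does not affect \eqref{TraceFormula} on $\cir$. Thus $g\in\Sigma_p^+(X)$. On $\R$, \eqref{Rank} also gives
\begin{equation}\label{NormControl}
\|A\|_n^n\le2\,n!\,\|g\|_1.
\end{equation}

\smallskip
\emph{Step 3: unbounded intervals.} Let $s=0$, let $J\subset\sigma(H)$ be unbounded, and let $g\in\cL^0(\R)$ vanish outside $J$. Cut $J$ into compact intervals $J_m$ of length one, and split $H=\bigoplus_mH^{(m)}$ by Lemma \ref{Splitting}. Each function $g\mathbf 1_{J_m}$ belongs to $\cL^0$, because $\mathbf 1_{J_m}$ agrees almost everywhere with the indicator of an open interval. Step 2 realizes it by a pair $(H^{(m)},A_m)$ with $A_m\ge0$. By \eqref{NormControl}, $A=\bigoplus_mA_m$ belongs to $\Sp^n$. The spectral shift function of $(H,A)$ is $g$.

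This proves all assertions about $\Sigma_p^+$. Since $\Sigma_p^+\subset\Sigma_p$, it also proves those about $\Sigma_p$ for even $n$.

\smallskip
\emph{Step 4: odd $n$.} Let $g\in\cB^s$ vanish outside $J$. Write $g=g^+-g^-$ as in Lemma \ref{Classes}(iii). By Lemma \ref{Splitting}, $X=X^+\oplus X^-$ with $J\subset\sigma(X^\pm)$. We already know that $g^+$ is a spectral shift function of $(X^+,A^+)$ for some positive $A^+\in\Sp^p$.

Write $\check f(x)=f(-x)$, $\check H=-H$ and $\check U=U^*$. Steps 2 and 3, applied on $-J$, give a positive $A^-\in\Sp^p$ such that $\check g^-$ is a spectral shift function of $(\check X^-,A^-)$. The identities
\[
f(H-tA)=\check f(-H+tA),\qquad f(e^{-itA}U)=U^*\check f(e^{itA}U^*)U
\]
show that $(-1)^ng^-=-g^-$ is a spectral shift function of $(X^-,-A^-)$. Therefore $g$ is a spectral shift function of $(X,A^+\oplus(-A^-))$.
\end{proof}

\begin{proof}[Proof of Corollaries $\ref{Koplienko}$ and $\ref{Lagrange}$]
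Corollary \ref{Koplienko} is the case $p=2$ of Theorem \ref{MainSelfAdjoint}.

For Corollary \ref{Lagrange}, let $\eta$ be the normalized spectral shift function. Theorem \ref{Structure} gives $\|\eta\|_1\le\|A\|_n^n/n!$, which proves the inequality. Taking $U$ scalar and $A$ of rank one and tending to $0$ shows that the constant cannot be lowered. If $n$ is even or $A\ge0$, then $\eta\ge0$ and $\int_\cir\eta=\Tr(A^n)/n!$. The last assertion follows from the mean value theorem applied to \eqref{TraceFormula}.
\end{proof}

\end{document}
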